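\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\esf}{\mathbb{S}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\punc}{\R^3-\{\vec{0}\}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assertion}[theorem]{Assertion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the local removable singularity theorem\\ for minimal laminations}
\author{Claude}
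\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meeks, P\'erez and Ros showed that a minimal lamination of a punctured ball in a
Riemannian three-manifold extends across the puncture exactly when its second
fundamental form grows at most like the inverse of the distance to the puncture.
We give a short proof of their theorem. The central step is a half-space theorem
for leaves that need not be proper, which we obtain by applying the divergence
theorem to one explicit vector field.
\end{abstract}

\section{Introduction.}

The usual ways of removing an isolated singularity of a minimal surface begin
with a bound on area. A minimal lamination comes with no such bound: it may have
uncountably many leaves, and a single leaf may accumulate on itself or on
others. Meeks, P\'erez and Ros~\cite{mpr} discovered that in dimension three a
scale-invariant bound on the curvature is enough. Our purpose is to give a
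simpler proof of this result.

We keep their notation. Thus $d_N$ is the distance in a Riemannian three-manifold
$N$, $B_N(p,r)$ is an open metric ball, and $|\sigma_\lc|$ is the norm of the
second fundamental form of the leaves of a lamination $\lc$. In $\R^3$ we write
$R(x)=|x|$, $\B(r)=\{R<r\}$, $\esf^2(r)=\{R=r\}$ and $H^+=\{x_3>0\}$. The open
unit disk is $\D$.

\begin{theorem}[Local Removable Singularity Theorem \cite{mpr}]\label{main}
Let $p$ be a point of a Riemannian three-manifold $N$, and let $\lc$ be a minimal
lamination of $B_N(p,r)-\{p\}$. Then $\lc$ extends to a minimal lamination of
$B_N(p,r)$ if and only if $|\sigma_\lc|\,d_N(p,\cdot)$ is bounded near $p$.
When this is the case:
\begin{enumerate}
\item $|\sigma_\lc|$ is bounded near $p$.
\item If $\lc$ is a properly embedded surface in $B_N(p,r)-\{p\}$, then this
surface extends smoothly through $p$.
\end{enumerate}
\end{theorem}

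The theorem is used in~\cite{mpr} to characterize finite total curvature by
quadratic decay of curvature, and in~\cite{cmc} as the starting point for an
extension to constant mean curvature. We do not revisit these applications.
For stable surfaces the result goes back to Gulliver and Lawson~\cite{gl}.
Stable laminations are treated by Chodosh, Ketover and
Maximo~\cite[Appendix~D]{ckm}, and stable anisotropic minimal surfaces by
De Rosa, Halavati and Wang~\cite{dhw}. For the general statement we know only
the proof in~\cite{mpr}.

The main difficulty, which is absent in the stable case, is to exclude a
non-flat leaf of a blow-up limit that lies in $H^+$ and accumulates on
$\{x_3=0\}$. In~\cite{mpr} such a leaf is cut with a cone, the intersection curves
are shown to be closed or spiraling, and each type is ruled out by its own
argument. This is done twice: in Section~4 of that paper by flux arguments, one
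of which rests on work of Colding and Minicozzi, and in its appendix by
constructing, for each type, domains that exhibit quadratic area growth in the
metric $R^{-2}\langle\,,\rangle$. The theorem is then deduced in five cases. The
present proof differs in four ways.
\begin{enumerate}
\item Quadratic area growth follows from one integration by parts
(Assertion~\ref{quad}). We never classify the intersection curves or the ends of
the leaf.
\item Only half-spaces bounded by a plane through the origin have to be
considered. As a result, the half-space theorems of Hoffman--Meeks and Xavier and
the construction of least-area barriers are not needed.
\item Once the blow-up limits are known to be flat, one argument, carried out
directly in $N$, handles proper and non-proper leaves alike. A contracting flow
bounds the area of each leaf near $p$, and Allard's theorem then applies to each
leaf separately.
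\item Because the charts of a lamination are only continuous, the ``only if''
part needs a proof. In~\cite{mpr} it comes from the one-sided curvature estimate
of Colding and Minicozzi. We give an elementary argument instead.
\end{enumerate}

Several ideas are taken from~\cite{mpr}, and we include proofs of all of them.
Lemma~\ref{stab} is the Stability Lemma of that paper, also found by Colding and
Minicozzi~\cite{cm5}. Assertions~\ref{grad} and~\ref{cone} correspond to its
Lemmas~4.4 and~8.1, and the plan of proving parabolicity through area growth comes
from its appendix. The use of the convexity of $R^2$, and the exclusion of a
spiral by means of its two limit annuli, come from its Sections~4 and~5. Our
vector field is in the spirit of the universal superharmonic functions with which
Collin, Kusner, Meeks and Rosenberg~\cite{ckmr} bound the area of ends. Apart from
standard elliptic theory and conformal mapping, we quote four results, each stated
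where it is used: compactness for laminations of bounded curvature, a theorem of
Fischer-Colbrie and Schoen, the parabolicity criterion of Cheng and Yau, and
Allard's theorem.

Section~\ref{defs} recalls how laminations converge, and Section~\ref{jacobi}
shows that sheets can only come together along planes. Section~\ref{half} contains
the half-space theorem. In Section~\ref{proof} we remove the singularity. The
converse implication is proved in the appendix.

\section{Basic definitions and limits of laminations.}\label{defs}

\begin{definition}
A \emph{lamination} of a three-manifold is a closed set $\lc$, together with an
atlas of $C^0$ charts $\varphi$ defined on $\D\times(0,1)$, in each of which $\lc$
corresponds to $\D\times S$ for a closed set $S\subset(0,1)$. The disks
$\varphi(\D\times\{c\})$, $c\in S$, fit together into connected surfaces, the
\emph{leaves}; subsets of a leaf always carry the topology of that surface. The
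lamination is \emph{minimal} if its leaves are smooth minimal surfaces. A point
$\varphi(z,c)$ is a \emph{limit point} if $c$ is a non-isolated point of $S$.
\end{definition}

The set $\Lim(\lc)$ of limit points is closed and is a union of leaves. In its
complement $\lc$ is a properly embedded surface. The closure of a leaf is again a
lamination.

We recall the standard compactness theorem; see \cite[Proposition~B.1]{cm4} and
\cite[Theorems~A and~C]{ba}. Let $g_n$ be metrics, defined on open sets that
exhaust an open set $U\subset\R^3$, which converge smoothly to a metric $g$. Let
$\lc_n$ be minimal laminations for $g_n$, with $|\sigma_{\lc_n}|$ uniformly bounded
on compact sets. Around each of its points, a leaf of $\lc_n$ contains a graph
over a disk of locally uniform radius, with uniform bounds on all derivatives. We
call these graphs \emph{sheets}. A subsequence of the $\lc_n$ converges to a
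minimal lamination $\lc$ of $(U,g)$, possibly empty, in the following sense.
\begin{enumerate}
\item[(C1)] Every point of $\lc$ is a limit of points $q_n\in\lc_n$, and every
accumulation point in $U$ of such a sequence belongs to $\lc$.
\item[(C2)] Suppose $q_n\in\lc_n$ converge to $q\in U$. Let $\wh L$ be the universal
cover of the leaf through $q$, and let $\wh q\in\wh L$ lie over $q$. There are
functions $u_n\to0$ (smoothly on compact sets), defined on connected domains that
exhaust $\wh L$, whose normal graphs lie in leaves of $\lc_n$ and pass through
$q_n$ over points tending to $\wh q$.
\end{enumerate}

\begin{definition}
A point $q\in\lc$ is \emph{simple} for this convergence if it has a neighborhood
$V$ such that $\lc_n\cap V$ lies in a single sheet for all large $n$. Otherwise
$q$ is \emph{multiple}.
\end{definition}

A finite covering argument gives the following.
\begin{enumerate}
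\item[(C3)] If a compact set $Q\subset U$ contains no multiple points, then for
large $n$ the areas of $\lc_n\cap Q$ are uniformly bounded and $Q$ is disjoint from
$\Lim(\lc_n)$.
\end{enumerate}

\begin{lemma}\label{two}
The universal cover of the leaf through a multiple point carries a positive Jacobi
function.
\end{lemma}

\begin{proof}
Along a subsequence, two different sheets of $\lc_n$ approach the multiple point
$q$, and (C2) gives two different functions $u_n,v_n$ on a common connected domain.
Since leaves do not cross, the zero set of $u_n-v_n$ is open and closed, hence
empty. The difference $u_n-v_n$ solves a homogeneous linear elliptic equation whose
coefficients converge to those of the Jacobi operator. By the Harnack inequality
and Schauder estimates, a subsequence of $(u_n-v_n)/(u_n-v_n)(\wh q)$ converges
smoothly to a positive Jacobi function.
\end{proof}

\section{Positive Jacobi functions on surfaces complete away from a point.}
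\label{jacobi}

Let $\Sigma$ be a minimal surface immersed in $\punc$, with induced metric $g$,
Gaussian curvature $K$ and local unit normal $\nu$. Put
\[
\wt g=R^{-2}g,\qquad \rho=\log R,\qquad \beta=\langle x,\nu\rangle/R .
\]
The metric $\wt g$ is invariant under dilations. Since $\Delta R^2=4$, we have
\begin{equation}\label{conf}
|\wt\nabla\rho|_{\wt g}^2=1-\beta^2,\qquad \wt\Delta\rho=2\beta^2,\qquad
\wt K=R^2K+2\beta^2 .
\end{equation}

\begin{lemma}[Stability Lemma]\label{stab}
If $\Sigma$ is connected, $\wt g$ is complete and $\Sigma$ carries a positive Jacobi
function $u$, then $\Sigma$ is flat.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is simply connected. By~\eqref{conf}, the Jacobi equation
$\Delta u=2Ku$ reads
\[
\wt\Delta u-\wt Ku+Pu=0,\qquad\text{where } P=2\beta^2-R^2K\geq0 .
\]
Fischer-Colbrie and Schoen \cite[Theorem~2 and Corollary~3]{fs} proved that, for a
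complete conformal metric on $\D$, no equation of this form with $P\geq 0$ has a
positive solution. As $\Sigma$ is not compact, it is conformally $\C$. The positive
superharmonic function $u$ is therefore constant, and so $K=0$.
\end{proof}

A minimal lamination $\lc$ of $\punc$ has \emph{quadratic decay of curvature} if
$|\sigma_\lc|R$ is bounded. Its sheets then have uniform size for $\wt g$, so $\wt g$
is complete on every leaf. In particular, a flat leaf is a whole plane, with the
origin deleted if the plane contains it; we simply call such a leaf a plane.
Lemmas~\ref{two} and~\ref{stab} now give:

\begin{corollary}\label{plane}
If a sequence of minimal laminations converges to a minimal lamination of Euclidean
$\punc$ with quadratic decay of curvature, then the leaf through any multiple point
is a plane.
\end{corollary}

\section{Leaves in a half-space with quadratic decay of curvature.}\label{half}

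\begin{proposition}\label{halfspace}
Let $L$ be a leaf of a minimal lamination of $\punc$ with quadratic decay of
curvature. If $L\subset H^+$, then $L$ is a plane.
\end{proposition}

Suppose, for a contradiction, that $L$ is not flat. We will show that $(L,\wt g)$
has quadratic area growth. \emph{In this section, gradients, divergences, inner
products and areas on $L$ refer to $\wt g$}, and we omit the tildes on them.

Let $\overline L$ be the closure of $L$ in $\punc$. For any $\lambda_n>0$, a
subsequence of the laminations $\lambda_n\overline L$ converges to a lamination
with quadratic decay of curvature that is contained in $\{x_3\geq0\}$. On $L$ we
define
\[
h=\log x_3,\qquad w=\frac{x_3}{R}=e^{h-\rho}\in(0,1].
\]
If $\alpha\in[0,\pi/2]$ is the angle between the tangent plane and the horizontal,
then
\begin{equation}\label{angle}
|\nabla h|=\frac{\sin\alpha}{w},\qquad |\beta|\leq w+\sin\alpha .
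\end{equation}
The functions $w$, $\alpha$, $|\beta|$ and $|\nabla h|$ are invariant under dilations.

\begin{assertion}\label{grad}
There is $\delta\in(0,\frac1{32}]$ such that $|\nabla h|\leq\frac18$ on
$E=\{x\in L\mid w(x)\leq\delta\}$.
\end{assertion}

\begin{proof}
Otherwise there are $q_n\in L$ with $w(q_n)\to0$ and $|\nabla h|(q_n)>\frac18$.
Dilate by $1/|q_n|$ and pass to a limit. The points $q_n/|q_n|$ converge to a point
$q$ at height zero, and by the maximum principle the leaf of the limit lamination
through $q$ is $\{x_3=0\}-\{\vec0\}$. The functions $u_n$ in (C2) are the heights of
the dilated surfaces, so they are positive. As in Lemma~\ref{two}, with $v_n=0$, a
subsequence of $u_n/u_n(\wh q)$ converges smoothly to a positive harmonic function on
the universal cover of the punctured plane. This cover is conformally $\C$, so the
limit is constant. Hence $|\nabla h|(q_n)\to0$ along the subsequence, a contradiction.
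\end{proof}

From \eqref{conf}, \eqref{angle} and Assertion~\ref{grad} we obtain, on $E$,
\begin{equation}\label{onE}
\sin\alpha\leq\frac w8,\qquad |\beta|\leq2w,\qquad
\langle\nabla\rho,\nabla\rho-a\nabla h\rangle\geq1-4w^2-\frac14\geq\frac12
\quad\text{for }0\leq a\leq2 .
\end{equation}
Outside $E$ we have $|\nabla h|\leq1/\delta$.

\begin{assertion}\label{cone}
$L$ is proper in $H^+$, and there is a constant $C$ such that
\[
\Area\big(\{|\rho|\leq T\}-E\big)\leq CT\qquad\text{for all }T\geq1 .
\]
\end{assertion}

\begin{proof}
Taking $a=1$ in \eqref{onE} gives $|\nabla\log w|\geq\frac12$ on $E$. Since $\wt g$ is
complete, the flow of $\nabla\log w/|\nabla\log w|^2$, stopped when $w=\delta$,
retracts $L$ onto $L\cap\{w\geq\delta\}$. This set is therefore connected.

We claim that no convergent sequence $\lambda_n\overline L$ has a multiple point in
$H^+$. If one did, then by Corollary~\ref{plane} its limit would contain a plane
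$\Pi=\{x_3=c\}$ with $c>0$. By (C2), for large $n$ the surface $\lambda_nL$ contains a
graph $D_n$ that is $C^1$-close to the compact disk $\Pi\cap\{w\geq\delta/2\}$. The
connected set $\lambda_nL\cap\{w\geq\delta\}$ meets $D_n$ but not $\partial D_n$, so it
lies in $D_n$. Thus $L$ has no vertical tangent plane where $w\geq\delta$, and by
\eqref{onE} it has none in $E$. The third component of the upward unit normal is then
a positive Jacobi function on $L$. This contradicts Lemma~\ref{stab} and proves the
claim.

Applied to $\lambda_n=1$, the claim and (C3) show that $L$ is proper in $H^+$. Applied
to arbitrary sequences, they bound the area of $\lambda L$ in the compact set
$\{w\geq\delta,\ 1\leq R\leq e\}$ independently of $\lambda$. By the dilation invariance
of $\wt g$, the areas of the sets $\{k\leq\rho\leq k+1\}-E$, $k\in\mathbb Z$, are
uniformly bounded. Summing over $k$ gives the estimate.
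\end{proof}

\begin{assertion}\label{quad}
$(L,\wt g)$ has at most quadratic area growth.
\end{assertion}

\begin{proof}
Consider on $L$ the function and the vector field
\[
f=\max\{\rho,\ \rho-2h\},\qquad Y=(1+w)\nabla\rho .
\]
The function $f$ is Lipschitz, because $\nabla\rho$ and $\nabla h$ are bounded. Since
$h\leq\rho$, we have $f\geq|\rho|$. Also $f\geq\rho-h=-\log w$. As $L$ is proper in
$H^+$, the sublevel sets of $f$ are compact. By \eqref{conf},
\[
\dv Y=2(1+w)\beta^2-w\,\langle\nabla\rho,\nabla\rho-\nabla h\rangle .
\]
So \eqref{onE} yields, almost everywhere on $E$,
\[
\dv Y\leq16w^2-\frac w2\leq0,\qquad \langle Y,\nabla f\rangle\geq\frac12 .
\]
Outside $E$, both $\dv Y$ and $\langle Y,\nabla f\rangle$ are bounded.

Let $T\geq1$ and $\Omega_T=\{f<T\}$. The divergence theorem for the compactly supported
Lipschitz field $(T-f)_+Y$ says that
\[
\int_{\Omega_T}\langle Y,\nabla f\rangle=\int_{\Omega_T}(T-f)\dv Y .
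\]
Splitting both integrals into their parts inside and outside $E$, we find
\[
\tfrac12\Area(\Omega_T\cap E)\leq C(1+T)\Area(\Omega_T-E).
\]
Since $|\rho|\leq T$ on $\Omega_T$, Assertion~\ref{cone} gives $\Area(\Omega_T-E)\leq CT$.
Hence $\Area(\Omega_T)\leq CT^2$, with constants $C$ independent of $T$. Finally, as $f$
is Lipschitz, the geodesic ball of radius $s\geq1$ about a fixed point lies in
$\Omega_{Cs}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{halfspace}]
By a theorem of Cheng and Yau~\cite{cy} (see also~\cite{gr}), on a complete manifold
with at most quadratic volume growth every positive superharmonic function is constant.
The function $x_3$ is positive on $L$, and it is harmonic for $\wt g$ by conformal
invariance. So it is constant, contrary to the assumption that $L$ is not flat.
\end{proof}

\section{The proof of Theorem~\ref{main}.}\label{proof}

The ``only if'' part is a consequence of Proposition~\ref{local} below. In this section
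we assume that $|\sigma_\lc|\,d_N(p,\cdot)$ is bounded near $p$.

We work in normal coordinates at $p$, so that $p=\vec0$ and $d_N(p,\cdot)=R$.
Derivatives on the leaves now refer to the metric $g$ induced by $N$. The ambient
Hessian of $R^2/2$ differs from the ambient metric by $O(R^2)$. Therefore, on the
leaves,
\begin{gather}
\nabla^2(R^2/2)=g+O\big(R^2+R\,|\sigma_\lc|\big),\label{hess}\\
\Delta(R^2/2)=2+O(R^2),\qquad
\Delta\log R=\frac{2(1-|\nabla R|^2)}{R^2}+O(1).\label{lap}
\end{gather}
Fix $r_0>0$ so small that in $\B(r_0)$ the curvature hypothesis holds and
$\Delta R^2\geq1$.

The dilated lamination $\lambda\lc$ is minimal for a rescaled metric $g_\lambda$, which
converges smoothly to the Euclidean metric as $\lambda\to\infty$. So for any
$\lambda_n\to\infty$, a subsequence of $\lambda_n\lc$ converges to a minimal lamination
$\lc_\infty$ of $\punc$ with quadratic decay of curvature. We call $\lc_\infty$ a
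\emph{blow-up limit}.

\subsection{The blow-up limits are flat.}

\begin{proposition}\label{flat}
The leaves of every blow-up limit $\lc_\infty$ are parallel planes. Consequently
$R\,|\sigma_\lc|\to0$ at $p$.
\end{proposition}

\begin{proof}
Planes that are disjoint in $\punc$ are parallel, so we only need to prove that the
leaves are flat.

\smallskip
{\sc Case I:} \emph{$\Lim(\lc)$ meets $\esf^2(s)$ for every $s\in(0,r_0)$.}
By (C3), every sphere centered at the origin contains a multiple point of $\lc_\infty$.
By Corollary~\ref{plane}, $\lc_\infty$ contains planes arbitrarily close to the origin.
Since $\lc_\infty$ is closed, one of its leaves is a plane through the origin. Every
other leaf lies on one side of this plane, and is flat by Proposition~\ref{halfspace}.

\smallskip
{\sc Case II:} \emph{$\Lim(\lc)$ misses $\esf^2(s)$ for some $s\in(0,r_0)$.}
Then it also misses $\B(s)$. Otherwise $R^2$ would attain a maximum on
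$\Lim(\lc)\cap\B(s)$, and so would have a local maximum on a leaf, whereas
$\Delta R^2>0$. Thus $\lc$ is a properly embedded surface in $\B(s)-\{\vec0\}$.

By \eqref{lap}, for a large constant $a$ the function $F=\log R+aR^2$ satisfies
$\Delta F\geq(1-|\nabla R|^2)/R^2$. Integrate this over the compact surface
$\lc\cap\{s_1\leq R\leq s_2\}$, where $s_1<s_2<s$ are regular values of $R$. The inner
boundary term is non-positive, because $F$ increases with $R$. Letting $s_1\to0$ gives
\[
\int_{\lc\cap\B(s_2)}\frac{1-|\nabla R|^2}{R^2}<\infty .
\]
This integral is scale invariant, so the corresponding integral over the part of
$\lambda_n\lc$ in any compact subset of $\punc$ tends to zero. By (C2),
$\langle x,\nu\rangle=0$ on each leaf of $\lc_\infty$. Differentiating this identity shows
that the tangent vector $x$ is in the kernel of the second fundamental form. As this form
has trace zero, it vanishes.

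\smallskip
The last statement follows by taking $\lambda_n=1/|q_n|$ for points $q_n\in\lc$ tending
to $p$.
\end{proof}

\subsection{The lamination extends.}

We use Allard's theorem (\cite{al}, \cite[\S24]{si}) together with Schauder estimates,
in the following form. As usual, it follows from the Euclidean statement after a
neighborhood of $p$ is isometrically embedded in some $\R^k$.
\begin{enumerate}
\item[(A)] There are $\eta\in(0,1)$ and $C_0>0$ such that the following holds for all
large $\lambda$. If a stationary integral $2$-varifold in $(\B(1),g_\lambda)$ has mass at
most $\pi+\eta$, then the part of its support in $\B(\eta)$ is a smooth embedded minimal
surface with $|\sigma|\leq C_0$.
\end{enumerate}

Let $\ve<\min\{\eta,\frac12\}$ be a small positive number, and write $o(1)$ for quantities
that tend to zero with $\ve$, uniformly over all leaves. Choose a blow-up limit of
$\lambda_n\lc$ and rotate so that its planes are horizontal. Now replace $\lc$ by
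$\lambda_n\lc$ for a large $n$. By Proposition~\ref{flat} and \eqref{hess} we may assume
that (A) applies, and that in $\B(2)$:
\begin{enumerate}
\item[(P1)] The ambient metric is $\ve$-close to the Euclidean one.
\item[(P2)] $\nabla^2(R^2/2)\geq(1-\ve)g$ on every leaf.
\item[(P3)] At points of $\lc\cap\esf^2(1)$, the tangent plane makes an angle less than
$\ve$ with the horizontal.
\end{enumerate}

By a \emph{piece} we mean a connected component $M$ of $L\cap\overline\B(1)$, for some leaf
$L$, such that $M$ meets $\B(\ve)$. The pieces are disjoint and cover $\lc\cap\B(\ve)$. By
(P2), critical points of $R$ on a leaf are non-degenerate local minima. Hence none lies on
$\partial M=M\cap\esf^2(1)$, and $M$ is a smooth surface with boundary.

Let $\Phi_t$ be the flow of $-\nabla(R^2/2)$ along the leaves. Its speed is at most $R$, so
no flow line reaches the origin in finite time. Thus $\Phi_t$ maps each piece into itself
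for all $t\geq0$. By (P2),
\begin{equation}\label{contract}
|d\Phi_t(v)|\leq e^{-t/2}|v|\qquad\text{for all $t\geq 0$ and all $v$ tangent to a piece.}
\end{equation}
In particular, the speed of a flow line decays at least like $e^{-t/2}$, and any two flow
lines in $M$ approach each other. So all flow lines in $M$ converge to one point $q_M$, and
\begin{equation}\label{tail}
d_N(\Phi_t(x),q_M)\leq2e^{-t/2}\qquad\text{for all }x\in M .
\end{equation}
Either $q_M=\vec0$ and $R$ has no critical point on $M$, or $q_M$ is the unique critical
point of $R$ on $M$. In both cases $R(q_M)=\inf_MR<\ve$.

In backward time the speed of a non-constant flow line grows exponentially, while in $M$ it
is at most $1$. Every such line therefore reaches $\partial M$, and
\begin{equation}\label{product}
\Phi\colon\partial M\times[0,\infty)\longrightarrow M-\{q_M\}\quad\text{is a diffeomorphism.}
\end{equation}
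It follows that $\partial M$ is connected.

\begin{assertion}\label{graph}
The curve $\partial M$ is the graph in $\esf^2(1)$ of a function $x_3=z(\theta)$ of the
longitude $\theta\in\R$, with $|z|+|z'|=o(1)$.
\end{assertion}

\begin{proof}
The flow line from $x\in\partial M$ to $q_M$ has length at least $1-\ve$. Traverse it towards
$x$ with unit speed. By (P2), $|\nabla(R^2/2)|$ increases along it at rate at least $1-\ve$.
Hence $|\nabla R|(x)\geq(1-\ve)^2$, that is, the radial direction at $x$ makes an angle $o(1)$
with $T_xM$. By (P1) and (P3), $x$ is at distance $o(1)$ from the equator, and the tangent line
to $\partial M$ at $x$ makes an angle $o(1)$ with the horizontal. So $\partial M$ is locally a
graph as stated. Being connected and complete, it is a graph over all of $\R$.
\end{proof}

Since leaves have no self-intersections, $z(\theta+2\pi)-z(\theta)$ vanishes either identically
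or nowhere. In the first case $\partial M$ is a closed curve of length $2\pi+o(1)$. In the second
it is a non-compact spiral.

\begin{assertion}\label{closed}
If $\ve$ is small and $\partial M$ is a closed curve, then $\overline M=M\cup\{q_M\}$, and
$\overline M\cap\B(\eta)$ is a smooth embedded minimal surface with $|\sigma|\leq C_0$.
\end{assertion}

\begin{proof}
The compact annuli $M_t=\Phi(\partial M\times[0,t])$ exhaust $M-\{q_M\}$, so the first statement
follows from \eqref{tail}. By \eqref{contract}, the length of the inner boundary of $M_t$ tends to
zero as $t\to\infty$. Integrating $\Delta(R^2/2)\geq2(1-\ve)$ over $M_t$ and letting $t\to\infty$
gives
\[
\Area(M)\leq\frac{\operatorname{Length}(\partial M)}{2(1-\ve)}=\pi+o(1).
\]
In the same way, $\int_M\dv_MX=0$ for every smooth vector field $X$ with compact support in
$\B(1)$. So $M$ defines a stationary integral varifold in $\B(1)$, and (A) applies.
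\end{proof}

Two smooth minimal surfaces in a three-manifold cannot meet in an isolated point: they would be
tangent there, with one locally on one side of the other, contrary to the maximum principle. Hence
Assertion~\ref{closed} implies:
\begin{equation}\label{one}
\text{at most one piece $M$ with closed boundary has $q_M=\vec0$.}
\end{equation}

\begin{assertion}\label{nospiral}
The boundary of every piece is a closed curve.
\end{assertion}

\begin{proof}
Suppose that $\partial M$ is a spiral. Then $q_M=\vec0$, since otherwise the backward flow would
map a small circle around $q_M$ continuously onto $\partial M$.

The functions $z(\cdot+2\pi k)$ are strictly monotone in $k\in\mathbb Z$ and bounded in $C^1$. As
$k\to\pm\infty$ they converge to two $2\pi$-periodic functions, whose graphs are disjoint closed
curves $\Gamma_\pm\subset\lc\cap\esf^2(1)$. By (C2) for the constant sequence $\lc$, each of these
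curves lies in a leaf, and $\Phi_t$ is continuous on $\lc\cap\overline\B(1)$. So the inequality
$R\circ\Phi_t\leq2e^{-t/2}$, which holds on $\partial M$ by \eqref{tail}, also holds on $\Gamma_\pm$.
Thus $\Gamma_\pm$ lie in pieces $M_\pm$ with $q_{M_\pm}=\vec0$. The boundary of a piece is a connected
curve, so $\partial M_\pm=\Gamma_\pm$ and $M_+\neq M_-$. This contradicts \eqref{one}.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. By Assertions~\ref{closed} and~\ref{nospiral},
$|\sigma_\lc|\leq C_0$ in $\B(\ve)$, which is item~1. Together with \eqref{one}, they show that the
sets $\overline M\cap\B(\ve)$ are pairwise disjoint, properly embedded minimal surfaces in the whole
ball $\B(\ve)$, all with $|\sigma|\leq C_0$. Choose an increasing sequence of finite unions of these
surfaces whose union is dense in $\overline\lc\cap\B(\ve)$. By the compactness theorem of
Section~\ref{defs}, a subsequence converges to a minimal lamination of $\B(\ve)$ with underlying set
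$\overline\lc\cap\B(\ve)$. Away from the origin its sheets are limits of sheets of $\lc$, so there it
agrees with $\lc$. This is the required extension.

Finally, suppose that $\lc$ is a properly embedded surface with $p$ in its closure. The leaf of the
extension through $p$ contains points of $\lc$, and these are not limit points. So $p$ is not a limit
point either, and $\overline\lc$ is a smooth embedded surface near $p$. This is item~2. \qed

\section{Appendix: The curvature of a minimal lamination is locally bounded.}

The next proposition, applied at $p$ to the extended lamination, gives the ``only if'' part of
Theorem~\ref{main}. It was not used in the proof of the ``if'' part.

\begin{proposition}\label{local}
For every minimal lamination $\lc$ of a Riemannian three-manifold, $|\sigma_\lc|$ is locally bounded.
\end{proposition}

\begin{proof}
Let $q_n\to q$ in $\lc$. It suffices to bound $|\sigma_\lc|(q_n)$ along a subsequence. Choose a compact
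ball $B$ around $q$ on which all the functions $F_y=d_N(y,\cdot)^2$, $y\in B$, are smooth and strictly
convex. A chart at $q$ provides homeomorphisms $\psi_n,\psi$ from $\overline\D$ onto closed Jordan domains
in leaves, contained in $B$, such that $\psi_n(0)=q_n$, $\psi(0)=q$ and $\psi_n\to\psi$ uniformly. By the
theorems of Riemann and Carath\'eodory, there are homeomorphisms $\xi_n$ of $\overline\D$ fixing $0$ such
that $X_n=\psi_n\circ\xi_n$ is a conformal immersion on $\D$. The maps $X_n$ are harmonic, so the functions
$F_y\circ X_n$ are subharmonic.

Let $3\tau>0$ be the distance from $q$ to $\psi(\partial\D)$, and divide $\partial\D$ into finitely many
arcs whose images under $\psi$ have diameter less than $\tau$. After passing to a subsequence and
precomposing $\xi_n$ with rotations, we may assume that all the $\xi_n$ map a fixed arc $I$ into the same
arc $J$ of this division.

The differentials $dX_n$ are uniformly bounded on compact subsets of $\D$. Otherwise, rescaling the domain
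at points of almost maximal derivative would produce a non-constant harmonic map $\C\to B$, and its
composition with $F_q$ would be a bounded, non-constant subharmonic function on $\C$. By elliptic
estimates, a subsequence of the $X_n$ converges smoothly on compact sets to a weakly conformal harmonic map
$X\colon\D\to\psi(\overline\D)$ with $X(0)=q$.

The map $X$ is not constant. Indeed, fix $y\in\psi(J)$. The subharmonic functions $F_y\circ X_n$ are
uniformly bounded, and for large $n$ they are at most $\tau^2$ on $I$. By comparison with their Poisson
integrals, they are at most $4\tau^2$ at a fixed point $z\in\D$ close to the midpoint of $I$. Hence
$d_N(X(z),y)\leq2\tau<d_N(q,y)$.

Thus $X$ is a non-constant holomorphic or antiholomorphic map into the leaf through $q$. Let $m\geq1$ be
its order at $0$. Since $\psi_n\to\psi$ uniformly, the homeomorphisms $\xi_n$ converge to $\psi^{-1}\circ X$
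uniformly on compact sets. A small circle centered at $0$ is mapped by $\psi^{-1}\circ X$ to a loop with
winding number $\pm m$ around $0$, and by each $\xi_n$ to a loop with winding number $\pm1$. Therefore $m=1$
and $X$ is an immersion near $0$. The smooth convergence $X_n\to X$ now gives
$|\sigma_\lc|(q_n)\to|\sigma_\lc|(q)$.
\end{proof}

\end{document}
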